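\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\repname}{}
\newtheorem*{rep}{\repname}
\newenvironment{repthm}[1]{\renewcommand{\repname}{Theorem~\ref{#1}}\begin{rep}}{\end{rep}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acl}{\mathcal{A}}
\newcommand{\Wcl}{\mathcal{W}}
\newcommand{\Arm}{\mathrm{A}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\xt}{\mathtt{x}}
\newcommand{\yt}{\mathtt{y}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\rot}{\mathrm{rot}}
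\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\HZ}{\Homeo^+_{\Z}(\R)}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Gaps in scl via Random Walks and Smooth Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer obtained the gap $1/2$ in stable commutator length (scl) for amalgams over left relatively convex subgroups from explicit quasimorphisms induced by circle actions. We construct explicit quasimorphisms with no hypothesis on the amalgam. Let $g$ be a hyperbolic element of a group acting on a tree, and let $p\le q\le\infty$ be the two smallest relative orders of its letters. The expected displacement of a random walk on $\Z$ yields a homogeneous quasimorphism $\bar\phi$ with $D(\bar\phi)\le 1$ and $\bar\phi(g)\ge 1-1/p-1/q$. The resulting bound on scl is sharp for all $p$ and $q$, and exceeds the bound $1/2-1/p$ of Chen and Heuer whenever $p<q$.

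We also show that $1/3$ is the best constant in Heuer's comparison of scl along letter-quasimorphisms, and we determine exactly when the gap is realised by a circle action in which the vertex groups have fixed points. For right-angled Artin groups this action can be chosen to be $C^\infty$, but in general not real-analytic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with commutator subgroup $G'$. The \emph{commutator length} $\cl(g)$ of $g\in G'$ is the word length of $g$ with respect to the set of all commutators, and its \emph{stable commutator length} is $\scl(g)=\lim_{n}\cl(g^n)/n$. Topologically, scl records how efficiently multiples of a loop bound surfaces; the standard reference is \cite{Cal}. A positive lower bound for the non-zero values of scl is called a \emph{gap}. Commutators have scl at most $1/2$, which makes $1/2$ the natural target.

By Bavard duality, a homogeneous quasimorphism $\bar\phi$ of defect $D(\bar\phi)\le1$ certifies that $\scl(g)\ge\bar\phi(g)/2$. Heuer \cite{Heuer} found a way to write down such certificates with $\bar\phi(g)\geq 1$. His main theorem produces one from any \emph{letter-quasimorphism} $\Phi$, a certain kind of map from $G$ to alternating words in $\F_2=\langle\at,\bt\rangle$, provided that $\Phi(g^n)=\Phi(g)^n\ne e$ for all $n\geq 1$. He applied it to amalgams $A\star_CB$ in which the coset spaces $A/C$ and $B/C$ carry invariant total orders, and from there to right-angled Artin groups (RAAGs). His quasimorphisms are induced by actions on the circle.

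The strongest later result in this direction is due to Chen and Heuer \cite{CH}. Define the \emph{relative order} of $a\in A\smallsetminus C$ to be the least $k\geq 1$ such that $ac_1\cdots ac_k=e$ for some $c_j\in C$, and to be $\infty$ if there is no such $k$. They show that $\scl(g)\ge 1/2-1/p$ if all letters of a hyperbolic element $g$ have relative order at least $p$, and they treat all graphs of groups. This bound is proved using surfaces. Their explicit quasimorphisms still require invariant total orders.

In the first part of this paper we remove orders from Heuer's criterion. A \emph{weighted letter} is a periodic function $\xt$, with values in $[-1,1]$, on the even or on the odd integers. We read it as an instruction: a walker at $m$ steps to $m\pm1$ with probability $(1\pm\xt(m))/2$. A \emph{weighted letter-quasimorphism} sends group elements to words in such letters. The three words attached to a triangle must form a tripod whose three central letters sum to at most $\kappa$ in absolute value; see Definition \ref{defn:wlq}. The expected displacement of the walker is then a quasimorphism.

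\begin{repthm}{thm:main}
Let $\Phi$ be a weighted letter-quasimorphism on $G$ of period $L$ and constant $\kappa$. Suppose that $\Phi(g^n)=(\xt_1\cdots\xt_L)^n$ for all $n\ge1$, where $\xt_1$ is defined on the odd integers. Then there is an explicit homogeneous quasimorphism $\bar\phi\colon G\to\R$ with
\[
D(\bar\phi)\le1\qquad\text{and}\qquad \bar\phi(g)\ge\frac1\kappa\Big(1-\sum_{i=1}^L\frac{1-\xt_i(i)}2\Big).
\]
If $G$ is countable, $\kappa=1$ and all weights are $\pm1$, then $\bar\phi$ is induced by a circle action.
\end{repthm}

Heuer's main theorem follows from the case in which $\kappa=1$, all weights are $\pm1$ and $\xt_i(i)=1$. For his letter-quasimorphisms he also proved that $\scl(g)\ge\scl(\Phi(g))/8$. We find the best constant.

\begin{repthm}{thm:third}
Let $\Phi$ be a letter-quasimorphism on $G$, and let $g\in G'$ satisfy $\Phi(g)\in\F_2'$ and $\Phi(g^n)=\Phi(g)^n$ for all $n\geq 1$. Then $\scl(g)\ge\scl(\Phi(g))/3$. The constant $1/3$ is optimal, even for $G=\F_2$.
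\end{repthm}

In the second part we turn to groups acting on trees. Every vertex on the axis of a hyperbolic element has an \emph{order}; see Section \ref{sec:trees}. For a cyclically reduced element $a_1b_1\cdots a_kb_k$ of an amalgam these are the relative orders of its $2k$ letters.

\begin{repthm}{thm:tree}
Let $G$ act on a tree without inversions and let $g\in G$ be hyperbolic. Let $p\le q$ be the two smallest orders of the vertices in one period of its axis. Then there is an explicit homogeneous quasimorphism $\bar\phi\colon G\to\R$, vanishing on all vertex stabilisers, with $D(\bar\phi)\le1$ and $\bar\phi(g)\ge1-1/p-1/q$. If $g\in G'$, then
\[
\scl(g)\ge\frac12\Big(1-\frac1p-\frac1q\Big).
\]
\end{repthm}

This is sharp for every pair $(p,q)$; see Remark \ref{rmk:sharp}. For $p=q$ the inequality for scl is that of \cite{CH}, and what is new is the quasimorphism. For $p<q$ the inequality is stronger as well. For instance, if one letter has order $2$ and all others have infinite order, we obtain $1/4$, whereas \cite{CH} gives no bound and \cite{CFL} gives $1/12$.

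Orders can thus be removed from the construction of quasimorphisms. The next theorem shows that, up to changing the tree, they cannot be removed from the construction of circle actions. We regard a circle action as a homomorphism to the group $\HZ$ of increasing homeomorphisms of $\R$ which commute with integer translations, and we write $\rot$ for the real-valued rotation number.

\begin{repthm}{thm:circle}
Let a countable group $G$ act on a tree $T$ without inversions and let $g\in G$. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ acts on $\R$ by increasing homeomorphisms so that every vertex stabiliser of $T$ fixes a point and $g$ fixes none.
\item[(ii)] $G$ acts on a locally ordered tree so that every vertex stabiliser of $T$ fixes a vertex and $g$ is hyperbolic.
\item[(iii)] There is a homomorphism $\rho\colon G\to\HZ$ such that every vertex stabiliser of $T$ fixes a point and $\rot(\rho(g))=1$.
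\end{enumerate}
\end{repthm}

Finally we consider RAAGs. Here the constant $1/2$ is already optimal, but the actions in \cite{Heuer} are only continuous and are obtained indirectly. We give a direct construction of optimal regularity.

\begin{repthm}{thm:raag}
Let $g$ be an element of a RAAG $\Arm(\Gamma)$ which is not conjugate into the subgroup of a clique. Then there is an explicit action $\rho\colon\Arm(\Gamma)\to\HZ$ by $C^\infty$ diffeomorphisms such that every generator has a fixed point and $\rot(\rho(g))=1$. In general no such action is real-analytic.
\end{repthm}

We add some comments on the scope of these results.
\begin{itemize}
\item Theorem \ref{thm:tree} gives explicit extremal quasimorphisms for all hyperbolic commutators in free products of torsion-free groups. Some of these groups have no non-trivial orientation-preserving action on the line, and for them Heuer's criterion never applies; see Examples \ref{exmp:free product} and \ref{exmp:witte}.
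\item We do not compute scl in general. The quasimorphisms of Theorem \ref{thm:tree} are extremal when $\scl(g)$ equals the stated bound, and we make no such claim otherwise.
\item The bound is zero when $p=q=2$, as it must be for the infinite dihedral group. In that case we add nothing to \cite{CFL}.
\end{itemize}

\subsection{Organisation}
Section \ref{sec:background} contains the background and the results which we quote. In Section \ref{sec:walk} we define the walk and prove the defect estimate, Lemma \ref{lemma:thin}. Theorems \ref{thm:main} and \ref{thm:third} are proved in Section \ref{sec:criterion}. Section \ref{sec:signs} constructs a substitute for the sign of an order, which we apply to trees in Section \ref{sec:trees}. Section \ref{sec:raag} treats RAAGs and depends only on Section \ref{sec:background}.

\section{Quasimorphisms, Gaps and Circle Actions}\label{sec:background}

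\subsection{Bavard Duality}
The \emph{defect} of a map $\phi\colon G\to\R$ is $D(\phi)=\sup_{g,h}|\delta\phi(g,h)|$, where $\delta\phi(g,h)=\phi(g)+\phi(h)-\phi(gh)$. If it is finite, then $\phi$ is a \emph{quasimorphism}. Its \emph{homogenisation} $\bar\phi(g)=\lim_n\phi(g^n)/n$ is a class function, is linear on cyclic subgroups, and satisfies
\begin{equation}\label{eq:hom}
|\phi-\bar\phi|\le D(\phi),\qquad D(\bar\phi)\le2D(\phi);
\end{equation}
see \cite[Lemmas 2.21 and 2.58]{Cal}.

\begin{thm}[{\cite{Bavard}; see \cite[Theorem 2.70]{Cal} and its proof}]\label{thm:bavard}
For $g\in G'$,
\[
\scl(g)=\sup_\phi\frac{\bar\phi(g)}{2D(\bar\phi)}=\sup_\phi\frac{\bar\phi(g)}{4D(\phi)},
\]
where $\phi$ runs over all quasimorphisms on $G$ and $0/0=0$.
\end{thm}

A homogeneous quasimorphism attaining the first supremum is \emph{extremal} for $g$. As usual, scl is extended to elements with a power in $G'$ by $\scl(g)=\scl(g^n)/n$, and the theorem remains true for them.

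\subsection{Known Gaps}
The following results are closest to ours.
\begin{itemize}
\item The gap $1/2$ for free groups is due to Duncan and Howie \cite{DH}. For hyperbolic elements of free products without torsion of order less than $p$, the bound $1/2-1/p$ is due to Chen \cite{ChenGap} and to Ivanov and Klyachko \cite{IK}.
\item Clay, Forester and Louwsma \cite{CFL} use counting quasimorphisms to prove the sharp bound $1/12$ for well-aligned elements of arbitrary tree actions. The elements of free products which attain it are studied in \cite{Str}.
\item Heuer's criterion is \cite[Theorem 4.7]{Heuer}, and his results on amalgams and RAAGs are \cite[Theorems 6.3, 7.2 and 7.3]{Heuer}. Marchand \cite{Mar} gave a geometric proof of the resulting bound on scl.
\item The extension to graphs of groups quoted in the introduction is in \cite{CH}. The first version of that paper also constructs explicit circle actions realising the gap for free groups.
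\end{itemize}

\subsection{Letter-Quasimorphisms}\label{subsec:lq}
Let $\Acl\subset\F_2$ be the set of words whose letters lie alternately in $\{\at^{\pm1}\}$ and $\{\bt^{\pm1}\}$. Indices in triples are always read modulo $3$. Following \cite[Definition 4.1]{Heuer}, a map $\Phi\colon G\to\Acl$ is a \emph{letter-quasimorphism} if it commutes with inversion and every triple $(u_1,u_2,u_3)=(\Phi(g),\Phi(h),\Phi(gh)^{-1})$ satisfies one of the following:
\begin{enumerate}
\item $u_1u_2u_3=e$ in $\F_2$;
\item $u_i=c_i^{-1}\xt_ic_{i+1}$ as reduced words, where the letters $\xt_1,\xt_2,\xt_3$ are powers of the same generator and their exponents sum to $\pm1$.
\end{enumerate}
The basic example is the \emph{sign map} $\F_2\to\Acl$, which replaces the exponent of each syllable by its sign \cite[Example 4.2]{Heuer}.

\subsection{Circle Actions}
The \emph{rotation number} $\rot(f)=\lim_nf^n(0)/n$ is a homogeneous quasimorphism of defect $1$ on $\HZ$. Up to sign, its coboundary represents the pullback of the real bounded Euler class; see \cite{Cal}. We use a theorem of Ghys in the following form.

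\begin{prop}\label{prop:ghys}
Let $G$ be countable and let $\phi\colon G\to\Z$ be such that $\delta\phi$ takes values in $\{0,1\}$. Then there is a homomorphism $\rho\colon G\to\HZ$ such that $\rho(h)(0)-\phi(h)$ is bounded. In particular $\bar\phi=\rot\circ\rho$, and every subgroup on which $\phi$ is bounded fixes a point of $\R$.
\end{prop}

\begin{proof}
For $f\in\Homeo^+(S^1)$ let $\sigma(f)$ be the lift with $\sigma(f)(0)\in[0,1)$. The bounded Euler class is represented by the integer cocycle $\omega(f,f')=\sigma(f)\sigma(f')\sigma(ff')^{-1}$. Ghys' theorem (\cite{Ghys}, \cite[Theorem 1.3]{BFH}) says that every class in $\mathrm H^2_b(G,\Z)$ with a $\{0,1\}$-valued representative is the bounded Euler class of an action. So there are $\rho_0\colon G\to\Homeo^+(S^1)$ and a bounded $\beta\colon G\to\Z$ with $\rho_0^*\omega=\delta(\phi+\beta)$. Then $h\mapsto\sigma(\rho_0(h))-\phi(h)-\beta(h)$ is a homomorphism, and we let $\rho$ be its conjugate by $t\mapsto-t$. A subgroup with a bounded orbit fixes the supremum of that orbit.
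\end{proof}

\section{Weighted Words and the Walk}\label{sec:walk}

Throughout this section $L\ge2$ is an even integer. We define a real function $\psi$ on weighted words and estimate it on thin triples and on powers.

\subsection{The Walk and its Dual}

\begin{defn}
A \emph{weighted letter} of \emph{type} $\pi\in\{0,1\}$ is an $L$-periodic function $\xt\colon\pi+2\Z\to[-1,1]$. Its inverse is $\xt^{-1}=-\xt$. A \emph{weighted word} is a finite sequence of weighted letters of alternating types, and $\Wcl_L$ is the set of these words, including the empty word $e$. We put $(\xt_1\cdots\xt_k)^{-1}=\xt_k^{-1}\cdots\xt_1^{-1}$. A word is \emph{integral} if its letters take only the values $\pm1$.
\end{defn}

There is no cancellation in $\Wcl_L$. We write a concatenation $uv$ only if its types alternate.

\begin{defn}
Let $u=\xt_1\cdots\xt_k\in\Wcl_L$ and let $m\in\Z$ lie in the domain of $\xt_1$. The \emph{walk along $u$ from $m$} is the Markov chain with $M_0=m$ and
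\[
M_j=M_{j-1}\pm1\quad\text{with probability}\quad\frac{1\pm\xt_j(M_{j-1})}2 .
\]
We write $u[m]$ for the random integer $M_k$, and put $e[m]=m$.
\end{defn}

Different walks in one formula are always independent. For $r\in\Z$ let
\[
\br r=\tfrac12\big(\lfloor r/L\rfloor+\lceil r/L\rceil\big).
\]
Then $\br{-r}=-\br r$ and $\br{r+L}=\br r+1$. Moreover $\br r=\lfloor r/L\rfloor+1/2$ unless $L$ divides $r$.

\begin{defn}\label{defn:psi}
If the first and last letters of $u\in\Wcl_L$ have types $\pi$ and $\pi'$, we set
\[
\psi(u)=\E\br{u[\pi]-\pi'}.
\]
We also set $\psi(e)=0$.
\end{defn}

Clearly $|\psi(u)|\le|u|+1$. The integer $u[\pi]-\pi'$ is odd, so $\psi(u)\in\Z+1/2$ if $u$ is integral and non-empty.

The next lemma moves letters from one end of the bracket to the other. It is a form of the familiar duality between forward and backward systems of coalescing walks; compare \cite{TW}.

\begin{lemma}\label{lemma:dual}
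Let $uv\in\Wcl_L$ be non-empty, and let $m$ and $m'$ lie in the domains of its first and last letters. Then
\[
\E\br{(uv)[m]-m'}=\E\br{u[m]-v^{-1}[m']}.
\]
In particular $\psi(v^{-1})=-\psi(v)$ for all $v\in\Wcl_L$.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ lie in the domain of a letter $\xt$. Since $r-r'$ and $L$ are even,
\begin{equation}\label{eq:letter}
\E\br{\xt[r]-r'}=\br{r-r'}+
\begin{cases}\xt(r)/2&\text{if } r\equiv r' \bmod L,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The right-hand side changes sign if we exchange $r$ with $r'$ and replace $\xt$ by $\xt^{-1}$. Hence $\E\br{\xt[r]-r'}=\E\br{r-\xt^{-1}[r']}$.

Now write the given word as $u'\xt v'$. Both $r=u'[m]$ and $r'=v'^{-1}[m']$ lie in the domain of $\xt$. Conditioning on them gives
\[
\E\br{(u'\xt)[m]-v'^{-1}[m']}=\E\br{u'[m]-(\xt v')^{-1}[m']}.
\]
The formula follows by moving the letters of $v$ one at a time. For the last statement take $u=e$.
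\end{proof}

\subsection{Thin Triples}

\begin{defn}
Let $\kappa\ge1$. A triple $(u_1,u_2,u_3)$ in $\Wcl_L$ is \emph{flat} if it is a cyclic permutation of a triple $(u,v,(uv)^{-1})$. It is \emph{$\kappa$-thin} if
\[
u_i=c_i^{-1}\xt_ic_{i+1}\qquad(i=1,2,3)
\]
for possibly empty words $c_i$ and letters $\xt_i$ of a common type such that $|\xt_1+\xt_2+\xt_3|\le\kappa$ everywhere.
\end{defn}

\begin{lemma}\label{lemma:thin}
If $(u_1,u_2,u_3)$ is flat or $\kappa$-thin, then $|\psi(u_1)+\psi(u_2)+\psi(u_3)|\le\kappa/2$. If moreover $\kappa=1$ and the $u_i$ are integral and non-empty, then the sum is $\pm1/2$.
\end{lemma}

\begin{proof}
Consider first a flat triple $(u,v,(uv)^{-1})$. If $u$ or $v$ is empty, the sum vanishes. Otherwise let $\pi$ and $\pi'$ be the types of the first and last letters of $uv$, and let $t$ be the type of the last letter of $u$. Put $\alpha=u[\pi]-t$ and $\beta=1-t-v^{-1}[\pi']$. By Lemma \ref{lemma:dual},
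\[
\psi(u)+\psi(v)-\psi(uv)=\E\big(\br\alpha+\br\beta-\br{\alpha+\beta+2t-1}\big).
\]
All three arguments are odd. The residues of $\alpha$ and $\beta$ modulo $L$ lie in $[1,L-1]$, so their sum plus $2t-1$ lies in $[1,2L-1]$. Hence the expression under the expectation is always $\pm1/2$.

Now consider a $\kappa$-thin triple. The first letter of $u_i$ and the last letter of $u_{i-1}$ have the same type $\pi_i$. Let $Q_i=c_i^{-1}[\pi_i]$, for three independent walks. By Lemma \ref{lemma:dual},
\[
\psi(u_i)=\E\br{\xt_i[Q_i]-Q_{i+1}}.
\]
We condition on $Q_i=r_i$ and use \eqref{eq:letter} to evaluate the sum of these three terms. There are three cases.
\begin{itemize}
\item The $r_i$ are distinct modulo $L$. The fractional parts of the numbers $(r_i-r_{i+1})/L$ then add up to $1$ or $2$, so the sum is $\sum_i\br{r_i-r_{i+1}}=\pm1/2$.
\item Exactly two of them, $r_j$ and $r_{j+1}$, are congruent. Then $\sum_i\br{r_i-r_{i+1}}=0$, and the sum is $\xt_j(r_j)/2$.
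\item All three are congruent. Then the sum is $(\xt_1+\xt_2+\xt_3)(r_1)/2$.
\end{itemize}
In each case the absolute value is at most $\kappa/2$, and we take expectations. The last statement holds because the sum then lies in $\Z+1/2$.
\end{proof}

\subsection{Powers}

\begin{lemma}\label{lemma:powers}
Let $w=\xt_1\cdots\xt_L\in\Wcl_L$, where $\xt_1$ has type $1$, and put $\theta=\sum_{i=1}^L(1-\xt_i(i))/2$. Then $\psi(w^n)\ge n(1-\theta)$ for all $n\ge1$. If $\theta=0$, then $\psi(w^n)=n+1/2$.
\end{lemma}

\begin{proof}
Extend the sequence $\xt_j$ periodically and let $(M_j)$ be the walk along $w^n$ from $1$. The \emph{lag} $\Delta_j=j+1-M_j$ starts at $0$. It is unchanged by a step up and grows by $2$ with a step down. Thus $K_j=\lceil\Delta_j/L\rceil$ grows by at most $1$ at each step, and it grows at step $j$ only if $L$ divides $\Delta_{j-1}$ and the step goes down. When $L$ divides $\Delta_{j-1}$ we have $M_{j-1}\equiv j \bmod L$, so a step down has probability $(1-\xt_j(j))/2$. Therefore $\E K_{nL}\le n\theta$. As $M_{nL}\ge L(n-K_{nL})+1$, we obtain $\psi(w^n)=\E\br{M_{nL}}\ge n-n\theta$. If $\theta=0$, then every step goes up and $M_{nL}=nL+1$.
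\end{proof}

\section{Gaps via Weighted Letter-Quasimorphisms}\label{sec:criterion}

\subsection{Weighted Letter-Quasimorphisms}

\begin{defn}\label{defn:wlq}
A map $\Phi\colon G\to\Wcl_L$ is a \emph{weighted letter-quasimorphism} of \emph{period} $L$ and \emph{constant} $\kappa\ge1$ if for all $g,h\in G$ the triple $(\Phi(g),\Phi(h),\Phi(gh)^{-1})$ is flat or $\kappa$-thin. It is \emph{integral} if $\kappa=1$ and every $\Phi(g)$ is integral.
\end{defn}

\begin{exmp}\label{exmp:heuer}
Let $\Phi\colon G\to\Acl$ be a letter-quasimorphism with $\Phi(g^n)=\Phi(g)^n\ne e$ for all $n\geq1$. Then $\Phi(g)$ has even length $L$. After exchanging $\at$ and $\bt$ if necessary, $\Phi(g)=\at^{\epsilon_1}\bt^{\epsilon_2}\cdots\bt^{\epsilon_L}$. Extend the signs $\epsilon_i$ periodically. In every word $\Phi(h)$, replace $\at^{\pm1}$ by the function $i\mapsto\pm\epsilon_i$ on the odd integers and $\bt^{\pm1}$ by the function $i\mapsto\pm\epsilon_i$ on the even integers.

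Triples as in case (2) of Subsection \ref{subsec:lq} become $1$-thin. In case (1) we can write $u_i=c_i^{-1}c_{i+1}$ as reduced words. Some $c_i$ is empty, since otherwise two of them would begin with powers of the same generator and some $u_i$ would not be alternating. So these triples become flat. We obtain an integral weighted letter-quasimorphism sending $g^n$ to $(\xt_1\cdots\xt_L)^n$, where $\xt_i(i)=\epsilon_i^2=1$.
\end{exmp}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $\Phi\colon G\to\Wcl_L$ be a weighted letter-quasimorphism of constant $\kappa$. Suppose that $\Phi(g^n)=(\xt_1\cdots\xt_L)^n$ for all $n\ge1$, where $\xt_1$ has type $1$. Then
\[
\bar\phi(h)=\frac1\kappa\lim_{n\to\infty}\frac{\psi(\Phi(h^n))}n
\]
is a homogeneous quasimorphism with
\[
D(\bar\phi)\le1\qquad\text{and}\qquad \bar\phi(g)\ge\frac1\kappa\Big(1-\sum_{i=1}^L\frac{1-\xt_i(i)}2\Big).
\]
It vanishes on every subgroup on which the length of $\Phi$ is bounded.

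If $G$ is countable and $\Phi$ is integral, then $\bar\phi=\rot\circ\rho$ for a homomorphism $\rho\colon G\to\HZ$ under which each such subgroup fixes a point.
\end{thm}

\begin{proof}
By Lemmas \ref{lemma:dual} and \ref{lemma:thin} we have $D(\psi\circ\Phi)\le\kappa/2$, so $D(\bar\phi)\le1$ by \eqref{eq:hom}. The estimate for $\bar\phi(g)$ is Lemma \ref{lemma:powers}. The vanishing statement follows from $|\psi(u)|\le|u|+1$.

Suppose that $\Phi$ is integral. Define $\phi\colon G\to\Z$ by $\phi(h)=\psi(\Phi(h))+1/2$ if $\Phi(h)\ne e$, and $\phi(h)=0$ otherwise. Its homogenisation is $\bar\phi$. If $\Phi(h)$, $\Phi(h')$ and $\Phi(hh')$ are non-empty, then $\delta\phi(h,h')\in\{0,1\}$ by Lemma \ref{lemma:thin}. If one entry of the triple $(\Phi(h),\Phi(h'),\Phi(hh')^{-1})$ is empty, then the triple is flat and its other two entries are mutually inverse. In that case $\delta\phi(h,h')=1$ if only the last entry is empty, and $\delta\phi(h,h')=0$ otherwise. Proposition \ref{prop:ghys} now provides $\rho$.
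\end{proof}

By Example \ref{exmp:heuer}, this contains \cite[Theorem 4.7]{Heuer}.

\subsection{The Optimal Comparison Constant}
For an ordinary letter-quasimorphism, a large value of $\scl(\Phi(g))$ forces a large value of $\scl(g)$. The constant obtained in \cite[Section 4.1]{Heuer} is $1/8$.

\begin{thm}\label{thm:third}
Let $\Phi\colon G\to\Acl$ be a letter-quasimorphism, and let $g\in G'$ satisfy $\Phi(g)\in\F_2'$ and $\Phi(g^n)=\Phi(g)^n$ for all $n\ge1$. Then $\scl(g)\ge\scl(\Phi(g))/3$. The constant $1/3$ is optimal, even for the sign map of $\F_2$.
\end{thm}

The proof of optimality is a small cancellation argument on ribbon graphs, in the spirit of \cite{CW}.

\begin{proof}
\emph{The inequality.} Let $\eta$ be a quasimorphism on $\F_2$ of defect at most $D$. We replace $\eta(u)$ by $(\eta(u)-\eta(u^{-1}))/2$ and then subtract a homomorphism, so that $\eta(u^{-1})=-\eta(u)$ and $\bar\eta(\at)=\bar\eta(\bt)=0$. This neither increases the defect nor changes $\bar\eta$ on $\F_2'$.

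For a triple as in Subsection \ref{subsec:lq}, the product $u_1u_2u_3$ is trivial or conjugate to a letter. So $\bar\eta$ vanishes on it, and $|\eta(u_1u_2u_3)|\le D$ by \eqref{eq:hom}. It follows that $|\eta(u_1)+\eta(u_2)+\eta(u_3)|\le3D$, that is, $D(\eta\circ\Phi)\le3D$. Theorem \ref{thm:bavard} for $G$ gives $\scl(g)\ge\bar\eta(\Phi(g))/(12D)$. Now take the supremum over $\eta$ and apply Theorem \ref{thm:bavard} to $\F_2$.

\emph{The examples.} Let $\ell$ be large and odd, and put $t=\lceil2\log_2(6\ell)\rceil$ and $\varepsilon=30t/\ell$. Choose $X,Y,Z\in\Acl$ of length $\ell$, beginning and ending with powers of $\bt$, such that no word of length $t$ occurs twice in the list $X^{\pm1},Y^{\pm1},Z^{\pm1}$. Such words exist. Indeed, a subword of a reduced word never overlaps its inverse, so for random exponents two given occurrences agree with probability at most $2^{-t}$, and there are fewer than $(6\ell)^2$ pairs of occurrences. Let
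\begin{align*}
g&=X\at\,Y^{-1}\at^{-1}Z\,\at\,X^{-1}\at^{-1}Y\at^{-2}Z^{-1}\at^{2},\\
w&=X\at\,Y^{-1}\at^{-1}Z\,\at\,X^{-1}\at^{-1}Y\at^{-1}Z^{-1}\at.
\end{align*}
The sign map sends $g^n$ to $w^n$, and $w\in\F_2'$. With $X'=X\at$, $Y'=\at^{-1}Y$ and $Z'=\at^{-2}Z\at^2$ we have $g=[X'Y'^{-1},Z'Y'^{-1}]$, so $\scl(g)\le1/2$. Since $\varepsilon\to0$ as $\ell\to\infty$, it suffices to prove that $\scl(w)\ge3/2-\varepsilon$.

\emph{The lower bound for $w$.} By Culler's theorem \cite{Culler}, the letters of the cyclic word $w^n$ can be paired, each with an inverse letter, so that gluing paired edges gives a ribbon graph with boundary $w^n$ and Euler characteristic $\chi=1-2\,\cl(w^n)$. We show that $-\chi\ge(3-2\varepsilon)n$, and may assume that $-\chi\le3n$. The graph has no vertex of valence $1$. So the valences which are at least $3$ add up to at most $-6\chi\le18n$. Away from the corresponding \emph{corners} of $w^n$, consecutive letters have consecutive partners.

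The word $w^n$ consists of $6n$ blocks $X^{\pm1},Y^{\pm1},Z^{\pm1}$ and $6n$ separating letters. Call a letter of a block \emph{regular} if its partner is the corresponding letter of an inverse block. Suppose that the subword of length $t$ starting at a given letter contains no corner, no separating letter and no partner of a separating letter. Then this subword and the subword paired with it both lie within blocks, so the letter is regular by the choice of $X,Y,Z$. Hence at most $t(18n+6n+6n)=\varepsilon\ell n$ letters of blocks are irregular.

For $1\le j\le\ell$, mark the $j$th letter of each block $X,Y,Z$ and the corresponding letter of each inverse block. We can choose $j$ so that at most $\varepsilon n$ of the $6n$ marked letters are irregular. Delete the edges which carry regular marked letters. There are at least $(3-\varepsilon/2)n$ of them.

Let $X_1$ and $X_2$ be the parts of $X$ before and after its marked letter, and define $Y_i$ and $Z_i$ in the same way. A boundary cycle of the new ribbon graph which arrives at a deleted letter continues after the partner of that letter. So if the cycle contains no irregular marked letter, it reads a positive power of one of the cyclic words
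\[
(X_2\at Y_2^{-1})(Y_2\at^{-1}Z_2^{-1})(Z_2\at X_2^{-1}),\qquad
(Y_1^{-1}\at^{-1}Z_1)(Z_1^{-1}\at X_1)(X_1^{-1}\at^{-1}Y_1).
\]
These are conjugate to $\at$ and $\at^{-1}$, whereas the boundary of a tree is trivial in $\F_2$. Thus at most $\varepsilon n$ components of the new graph are trees, and its Euler characteristic is at most $\varepsilon n$. This gives $\chi+(3-\varepsilon/2)n\le\varepsilon n$, as required.
\end{proof}

\section{Relative Orders and Fractional Signs}\label{sec:signs}

Let a group $G$ act on a set $E$ and let $e_0,e_1\in E$ be distinct. A \emph{path of length $k$} is a sequence $f_0,\dots,f_k$ in $E$ such that each pair $(f_{j-1},f_j)$ lies in the orbit $G(e_0,e_1)$.

\begin{defn}
The \emph{order} of $(e_0,e_1)$ is the least positive length of a closed path, and is $\infty$ if there is none.
\end{defn}

The order is at least $2$. For the action of $A$ on $A/C$, the order of $(C,aC)$ is the relative order of $a$ from the introduction, which is the notion used in \cite{CH}. If $C$ is trivial it is the usual order of $a$. If $E$ has an invariant total order, every pair has order $\infty$.

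The sign of a total order sums to $\pm1$ around every triangle. The next lemma retains this bound without assuming an order. Its constant $1-2/m$ corresponds to the factor which appears in the linear programming arguments of \cite{ChenGap,CH}.

\begin{lemma}\label{lemma:sign}
Let $2\le m\le\infty$ and suppose that $(e_0,e_1)$ has order at least $m$. Then there is an explicit $G$-invariant antisymmetric function $s$ on pairs of distinct elements of $E$ such that
\begin{enumerate}
\item $|s|\le1-2/m$ and $s(e_0,e_1)=1-2/m$;
\item $|s(f_1,f_2)+s(f_2,f_3)+s(f_3,f_1)|\le1$ for all distinct $f_1,f_2,f_3\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\ne f'$ let $d(f,f')$ be the least length of a path from $f$ to $f'$. If there is no such path, put $r(f,f')=0$. Otherwise put
\[
r(f,f')=\max\Big\{0,\;1-\frac{2d(f,f')}m\Big\}.
\]
Define $s(f,f')=r(f,f')-r(f',f)$. We have $0\le r\le1-2/m=r(e_0,e_1)$. A path from $e_1$ to $e_0$ has length at least $m-1\ge m/2$, so $r(e_1,e_0)=0$. This proves (1).

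For (2), antisymmetry reduces us to bounding the sum from above. Write $r_i=r(f_i,f_{i+1})$. The sum is at most $r_1+r_2+r_3$, which settles the case in which at most one $r_i$ is positive. If all three are positive, the three shortest paths form a closed path, of length at least $m$. Then $m$ is finite and $r_1+r_2+r_3\le3-2=1$. If exactly two are positive, say $r_1$ and $r_2$, then concatenating paths gives $r(f_1,f_3)\ge r_1+r_2-1$. In this case the sum is at most $r_1+r_2-r(f_1,f_3)\le1$.
\end{proof}

\section{Amalgamated Free Products and Actions on Trees}\label{sec:trees}

Let $G$ act on a tree $T$ without inversions, and let $g\in G$ be hyperbolic. If its axis enters a vertex $v$ along the edge $f$ and leaves along $f'$, the \emph{order of $v$} is the order of $(f,f')$ for the action of the stabiliser $G_v$ on the edges at $v$. We denote by $p\le q$ the two smallest orders in one period of the axis, counted with multiplicity. If the period has only one vertex, we put $q=\infty$.

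We replace $T$ by its barycentric subdivision. The new vertices on the axis have order $\infty$, so $p$ and $q$ do not change. The vertices now have $G$-invariant types $0$ and $1$, and every edge has one end of each type. Number the edges $e_i$ of the axis consecutively, so that $ge_i=e_{i+L}$ with $L>0$ even and the common vertex $v_i$ of $e_{i-1}$ and $e_i$ has type $i$ modulo $2$.

A \emph{turn} is an ordered pair of distinct edges with a common vertex. A \emph{$\kappa$-weighting} is a $G$-invariant assignment of a weighted letter $\xt(f,f')$ of period $L$ to each turn, of the same type as the common vertex, such that $\xt(f',f)=-\xt(f,f')$ and
\[
|\xt(f_1,f_2)+\xt(f_2,f_3)+\xt(f_3,f_1)|\le\kappa
\]
for any three distinct edges at a vertex. Given a weighting and a geodesic with consecutive edges $f_0,\dots,f_k$, put
\[
W(f_0,f_k)=\xt(f_0,f_1)\cdots\xt(f_{k-1},f_k)\in\Wcl_L .
\]
The following is the weighted version of \cite[Lemma 6.1]{Heuer}.

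\begin{lemma}\label{lemma:weighting}
The map $\Phi(h)=W(e_0,he_0)$ is a weighted letter-quasimorphism of constant $\kappa$. Its length is bounded on each vertex stabiliser, and $\Phi(g^n)=(\xt_1\cdots\xt_L)^n$ for $n\geq1$, where $\xt_i=\xt(e_{i-1},e_i)$.
\end{lemma}

\begin{proof}
By invariance, the triple $(\Phi(h),\Phi(h'),\Phi(hh')^{-1})$ consists of the words $W(d_i,d_{i+1})$ for the edges $(d_1,d_2,d_3)=(e_0,he_0,hh'e_0)$. If one of these edges lies on the geodesic spanned by the other two, the triple is flat. Otherwise they span a tripod. Let $f_i$ be the edge at its centre which points towards $d_i$. Then $W(d_i,d_{i+1})=c_i^{-1}\xt(f_i,f_{i+1})c_{i+1}$ for $c_i=W(f_i,d_i)$, so the triple is $\kappa$-thin. A vertex stabiliser moves $e_0$ by a bounded distance, and the geodesic from $e_0$ to $g^ne_0$ is $e_0,\dots,e_{nL}$.
\end{proof}

\subsection{Quasimorphisms for Arbitrary Edge Groups}

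\begin{thm}\label{thm:tree}
Let $G$ act on a tree without inversions, let $g\in G$ be hyperbolic, and let $p\le q$ be the two smallest orders in one period of its axis. Then there is an explicit homogeneous quasimorphism $\bar\phi\colon G\to\R$, vanishing on all vertex stabilisers, with $D(\bar\phi)\le1$ and $\bar\phi(g)\ge1-1/p-1/q$. If a positive power of $g$ lies in $G'$, then
\[
\scl(g)\ge\frac12\Big(1-\frac1p-\frac1q\Big).
\]
\end{thm}

\begin{proof}
If $q=2$ take $\bar\phi=0$. Otherwise $\lambda=1-2/q$ is positive. Choose $i_0$ such that $v_{i_0}$ has order $p$. Put $m_i=p$ if $i\equiv i_0\bmod L$, and $m_i=q$ otherwise.

Consider the pair $(e_{i-1},e_i)$ for the action of $G$ on all edges of $T$. An edge has only one vertex of the type of $v_i$. So all edges of a path, in the sense of Section \ref{sec:signs}, share one translate of $v_i$. Hence the order of this pair is the order of $v_i$, which is at least $m_i$. Let $s_i$ be the function of Lemma \ref{lemma:sign} for this pair and $m=m_i$. Then $s_{i+L}=s_i$ and $|s_i|\le\lambda$.

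For a turn $(f,f')$ at a vertex of type $\pi$, define
\[
\xt(f,f')(i)=s_i(f,f')/\lambda\qquad(i\in\pi+2\Z).
\]
By Lemma \ref{lemma:sign} this is a $\kappa$-weighting for $\kappa=1/\lambda$. The letters $\xt_i=\xt(e_{i-1},e_i)$ satisfy $\xt_{i_0}(i_0)=(1-2/p)/\lambda$, and $\xt_i(i)=1$ for $i\not\equiv i_0$. Lemma \ref{lemma:weighting} and Theorem \ref{thm:main} give a homogeneous quasimorphism of defect at most $1$ which vanishes on vertex stabilisers and satisfies
\[
\bar\phi(g)\ge\lambda-\frac{\lambda-(1-2/p)}2=1-\frac1p-\frac1q .
\]
The bound on scl follows from Theorem \ref{thm:bavard}.
\end{proof}

\begin{exmp}\label{exmp:free product}
Let $A$ and $B$ be torsion-free and let $g=g_1\cdots g_L\in A\star B$ be cyclically reduced, with $L\geq 2$ and indices read modulo $L$. The Bass--Serre tree already has two types of vertices, so no subdivision is needed. The walker reads the normal form of an element one letter at a time. Standing at $i$, it steps up if the letter is a positive power of $g_i$, steps down if it is a negative power of $g_i$, and tosses a fair coin otherwise. The homogenisation of its expected displacement, divided by $L$, has defect at most $1$ and takes the value $1$ on $g$. It is extremal whenever $g$ is a commutator.
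\end{exmp}

\begin{rmk}\label{rmk:sharp}
The bound is attained for all $2\le p\le q\le\infty$. For elements $a\in A$ and $b\in B$ of orders $p$ and $q$ with vanishing scl, the product formula (\cite[Theorem 2.93]{Cal}; see also \cite{ChenFP}) gives $\scl(ab)=(1-1/p-1/q)/2$ in $A\star B$. For a finite order use a cyclic group. For an infinite order use a generator of the centre of the integral Heisenberg group.
\end{rmk}

\subsection{When is There a Circle Action?}
Call a $G$-tree without inversions \emph{locally ordered} if the edges at each vertex are totally ordered and $G$ preserves this family of orders. Such orders exist if and only if each coset space $G_v/G_f$, for an edge $f$ at a vertex $v$, has a $G_v$-invariant total order. This is the hypothesis of \emph{left relative convexity} in \cite{Heuer,CH}.

\begin{thm}\label{thm:circle}
Let a countable group $G$ act on a tree $T$ without inversions and let $g\in G$. The following are equivalent.
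\begin{enumerate}
\item[(i)] $G$ acts on $\R$ by increasing homeomorphisms so that every vertex stabiliser of $T$ fixes a point and $g$ fixes none.
\item[(ii)] $G$ acts on a locally ordered tree $T'$ so that every vertex stabiliser of $T$ fixes a vertex and $g$ is hyperbolic.
\item[(iii)] There is a homomorphism $\rho\colon G\to\HZ$ such that every vertex stabiliser of $T$ fixes a point and $\rot(\rho(g))=1$.
\end{enumerate}
In particular, if (i) holds and $g\in G'$, then $\scl(g)\ge1/2$.
\end{thm}

The step from (ii) to (iii) is essentially the construction of \cite{Heuer,CH}; we deduce it from Theorem \ref{thm:main}.

\begin{proof}
Clearly (iii) implies (i).

Assume (i), and subdivide $T$ as above. The stabilisers of the new vertices also fix points of $\R$, so there is an equivariant map $\tau$ from the vertices of $T$ to $\R$. Let $K$ be the complete bipartite graph on $\R\times\{0,1\}$, with $G$ acting on the first coordinate. Sending a vertex $v$ of type $\pi$ to $(\tau(v),\pi)$ defines an equivariant map of graphs $T\to K$. It lifts to a map $F\colon T\to T'$ into the universal cover $T'$ of $K$.

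For $h\in G$ there is exactly one lift $\tilde h\colon T'\to T'$ of the action of $h$ on $K$ with $\tilde h\circ F=F\circ h$. By uniqueness these lifts form an action. It preserves types, and every vertex stabiliser of $T$ fixes a vertex of $T'$. The edges at a vertex of $T'$ correspond to the neighbours of its image in $K$, and hence to the points of $\R$. This makes $T'$ locally ordered. If $g$ fixed a vertex of $T'$, it would fix a point of $\R$. So $g$ is hyperbolic and (ii) holds.

Assume (ii). The subdivision of $T'$ is again locally ordered, since an invariant orientation orders the two edges at each new vertex. Number the axis of $g$ in this tree as before. For a turn put $\sign(f,f')=1$ if $f<f'$, and $\sign(f,f')=-1$ otherwise. Then
\[
\xt(f,f')(i)=\sign(f,f')\,\sign(e_{i-1},e_i)
\]
is a $1$-weighting with values $\pm1$, and $\xt_i(i)=1$ for all $i$. Lemma \ref{lemma:weighting} and Theorem \ref{thm:main} provide $\rho$, and $\rot(\rho(g))=1$ by the last part of Lemma \ref{lemma:powers}.
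\end{proof}

\begin{exmp}\label{exmp:witte}
Let $A$ be a torsion-free subgroup of finite index in $\mathrm{SL}_3(\Z)$. By Witte's theorem \cite{Witte}, every action of $A$ on $\R$ by increasing homeomorphisms is trivial, and hence the same is true of $G=A\star A$. By Example \ref{exmp:heuer} and Theorem \ref{thm:main}, no element of $G$ satisfies the hypothesis of Heuer's criterion. In contrast, Theorem \ref{thm:tree} applies to every hyperbolic element of $G$ with $p=q=\infty$.
\end{exmp}

\section{Smooth Actions of Right-Angled Artin Groups}\label{sec:raag}

The RAAG $\Arm(\Gamma)$ of a simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. The subgroup of a clique injects into the abelianisation. So the next theorem applies to every non-trivial element of $\Arm(\Gamma)'$, and it implies Heuer's gap of $1/2$. The idea of pushing a point through a chain of overlapping intervals is borrowed from the actions of RAAGs on the line constructed by Baik, Kim and Koberda \cite{BKK}. Here the chain has to close up after exactly one period.

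\begin{thm}\label{thm:raag}
Let $g\in\Arm(\Gamma)$ not be conjugate into the subgroup of a clique. Then there is an explicit action $\rho\colon\Arm(\Gamma)\to\HZ$ by $C^\infty$ diffeomorphisms such that every generator has a fixed point and $\rot(\rho(g))=1$. For some $\Gamma$ and some non-trivial $g\in\Arm(\Gamma)'$, no such action is real-analytic.
\end{thm}

\begin{proof}
\emph{The chain.} After conjugating, write $g=\yt_N\cdots\yt_1$ as a word of minimal length in its conjugacy class. Extend the sequence $\yt_i$ periodically, and let $v_i$ be the vertex with $\yt_i=v_i^{\pm1}$. Call a set $J\subset\Z$ a \emph{chain} if $J+N=J$, the vertices $v_j$ with $j\in J$ are not all equal, and $v_i$ and $v_j$ are equal or non-adjacent whenever $i<j$ are consecutive in $J$. By hypothesis the word contains two distinct non-adjacent vertices, and the set of their occurrences is a chain. Let $J$ be a maximal chain, and let $i<j$ be consecutive in $J$. Maximality gives the following.
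\begin{itemize}
\item[(a)] If $v_i\ne v_j$, then $v_k\notin\{v_i,v_j\}$ for $i<k<j$.
\item[(b)] If $v_i=v_j$, then $v_k$ is adjacent to $v_i$ for $i<k<j$. In this case $\yt_i=\yt_j$, since otherwise these letters would cancel in a cyclic permutation of the word.
\end{itemize}
Divide $J$ into \emph{blocks}, the maximal runs of consecutive elements with the same vertex. Let $m\ge2$ be the number of blocks in a period. Number the blocks by $r\in\Z$, and permute the word cyclically so that block $1$ begins at the index $1$. By (b), block $r$ consists of $|n_r|$ equal letters with product $u_r^{n_r}$, where $u_r$ is a vertex and $n_r\ne0$. The vertices $u_r$ and $u_{r+1}$ are distinct and non-adjacent.

\emph{The action.} Let $I_r=(r-\frac43,\,r+\frac13)$. These intervals are disjoint when their indices differ by at least $2$. Fix a smooth function $\beta$ with compact support in $I_0$ which equals $1$ on $[-1,0]$. Let $f_r$ be the time-$(1/n_r)$ map of the vector field $\beta(t-r)\,\partial_t$, and put
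\[
\rho(v)=\prod_{r\,:\,u_r=v}f_r
\]
for every vertex $v$. The factors have disjoint, locally finite supports. So $\rho(v)$ is a smooth diffeomorphism, and it commutes with translation by $m$. Adjacent vertices never belong to consecutive blocks, so their images have disjoint supports and commute. Thus $\rho$ is an action of $\Arm(\Gamma)$. The point $r-\frac12$ lies only in $I_r$ and is fixed by every generator other than $u_r$. Since $u_1\ne u_2$, every generator has a fixed point.

Apply $\rho(\yt_1),\dots,\rho(\yt_N)$ in turn to the point $0$. Suppose that the point is at $r-1$ when block $r$ begins. Each letter of this block moves it to the right by $1/|n_r|$ within $[r-1,r]$. By (b), the letters in between act trivially on $I_r$. So the point is at $r$ when the block ends. The point $r$ lies only in $I_r$ and $I_{r+1}$, so by (a) it does not move until block $r+1$ begins. Hence $\rho(g)(0)=m$. Rescaling the line by $1/m$ gives the required action.

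\emph{Analytic actions.} Let $\Gamma$ have vertices $a,b,c,d$ and edges $ab$ and $bc$, so that $\Arm(\Gamma)=(\langle a,c\rangle\times\langle b\rangle)\star\langle d\rangle$. Put $g=[[a,c],[b,d]]$. This is non-trivial, because the centraliser of $[a,c]$ lies in the first free factor. Let $\rho$ be an action on $\R$ by increasing real-analytic diffeomorphisms in which every generator has a fixed point. We claim that $\rho(g)$ is trivial.

This is clear if $\rho(b)$ is trivial. Otherwise the fixed set of $\rho(b)$ is discrete and periodic. Both $\rho(a)$ and $\rho(c)$ preserve this set and have bounded orbits, so they fix it pointwise. By Kopell's lemma and H\"older's theorem, a $C^2$ diffeomorphism of a compact interval which fixes only the endpoints has abelian centraliser among increasing $C^2$ diffeomorphisms; see \cite[Section 4.1]{Navas}. So $\rho([a,c])$ is the identity between any two consecutive fixed points of $\rho(b)$. It is therefore trivial, and so is $\rho(g)$.
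\end{proof}

\end{document}
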